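\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\divg{{\rm div}_\gamma}
\def\Lip{{\rm Lip}}
\def\K{{\mathcal K}}
\def\PP{{\mathcal P}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{Motion by mean curvature in infinite dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that every set of finite perimeter in an abstract Wiener space has a global evolution by mean curvature, which is a solution both in the distributional sense and in the sense of Brakke. The evolution is unique for every open convex set, and for all but countably many of the finite perimeter sublevel sets of an $H$--Lipschitz function. Uniqueness rests on a stability estimate for the level set equation which is independent of the dimension. An example shows that its modulus is optimal.
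\end{abstract}

\section{Introduction}

Sets of finite perimeter in an abstract Wiener space $(X,\gamma,H)$ were introduced by Fukushima and Hino \cite{F,FH}, and their boundaries were studied in \cite{AMMP,AMP,Hino}. Caselles, Lunardi, Miranda and Novaga \cite{CLMN} computed the perimeter of regular sublevel sets by means of the mean curvature $\divg\nu$, where $\nu$ is the exterior unit normal in the Cameron--Martin space $H$. They also proved that the perimeter of an open convex set is finite. In this paper we study the gradient flow of the perimeter, that is, the motion of a set with exterior normal velocity
\begin{equation}\label{mcf}
V=-\divg\nu .
\end{equation}

In $\R^n$ this is the usual mean curvature flow in self--similar variables. Weak solutions were defined by Brakke \cite{B}, by Luckhaus and Sturzenhecker \cite{LS} and, through level sets, by Evans and Spruck \cite{ES1} and by Chen, Giga and Goto \cite{CGG}. For well--prepared data, almost every level set is a solution in the first two senses \cite{ES4,UL}. Further existence results, and comparisons between these notions, are in \cite{ADMS,DS,I94,LU,ST}.

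These theories depend on compactness, which is lost in infinite dimension. A sequence of half--spaces with orthonormal normals may have constant perimeter and no subsequence converging in $L^1(X,\gamma)$, and weak limits of sets need not be sets (see \cite{GN}). There is no classical theory to start from, either: the curvature of a ball in a Hilbert space is already unbounded \cite[Sect.~3.1]{CLMN}. We know of no previous existence or uniqueness theorem for \eqref{mcf} in infinite dimension.

Our first result, Theorem \ref{exist}, is that \emph{every} set of finite perimeter in $X$ has a global evolution by \eqref{mcf}. The evolving sets solve the distributional equation, and their perimeter measures satisfy Brakke's inequality, with no additional multiplicity. These solutions form an order preserving semigroup.

Next, we construct the level set flow $S_t$ on $H$--Lipschitz functions. If $u$ and $v$ have Lipschitz constant at most $L$, we prove that
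\begin{equation}\label{main}
|S_tu-S_tv|\le 3L\delta+e^{15/\delta^2}\,T_t|u-v|,\qquad t\ge0,\ \delta>0,
\end{equation}
where $T_t$ is the Ornstein--Uhlenbeck semigroup. In Theorem \ref{incl} we show that every solution of \eqref{mcf} starting from $\{u<r\}$ lies between $\{S_tu<r\}$ and $\{S_tu\le r\}$. This gives uniqueness for all but countably many $r$. Exceptional levels cannot be excluded, even in the plane: the set $\{x_1x_2>0\}$ may stay at rest or split in two. On the other hand, Proposition \ref{convex} shows that every open convex set has exactly one evolution, which consists of open convex sets. Estimate \eqref{main} yields a logarithmic modulus of continuity for $S_t$ in $L^1(X,\gamma)$, and Proposition \ref{sharp} shows that it cannot be improved.

In the existence proof the order structure replaces compactness: the maximum of two approximate solutions lies below a third one, so that sequences which maximize the volume are Cauchy. Several other ingredients have finite dimensional ancestors. The passage to the limit under convergence of the perimeters follows \cite{LS,ES4}. Restarting a flow to remove hidden boundaries, and the inclusion of Brakke flows in the level set flow, go back to Ilmanen \cite{I94}. The selection of a semigroup from a family of solutions is in the spirit of Krylov \cite{K}. A localized avoidance principle related to \eqref{main}, due to Ilmanen, is in \cite[App.~C]{CCMS}.

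\section{Notation and preliminary results}\label{secnot}

Throughout, $\gamma$ is a non--degenerate centered Gaussian measure on a separable Banach space $X$ of infinite dimension. We refer to \cite{Bog} for the general theory. The inner product, the norm and the gradient of $H$ are written $[\cdot,\cdot]$, $|\cdot|$ and $\nabla$. The norm of $X$ is $\|\cdot\|_X$, and that of $L^p(X,\gamma)$ is $\|\cdot\|_p$. Sets are identified up to $\gamma$--negligible ones.

We fix functionals $x_j^*\in X^*$ which separate the points of $X$ and correspond to an orthonormal basis $(h_j)$ of $H$. We set $\Pi_nx=\sum_{j\le n}\langle x,x_j^*\rangle h_j$ and identify the range $H_n$ of $\Pi_n$ with $\R^n$. Functions on $\R^n$ are regarded as functions on $X$ through $\Pi_n$. For $\Phi:\R^n\to\R^n$ we have $\divg\Phi={\rm div}\,\Phi-x\cdot\Phi$. For a symmetric matrix $A$ we write $A[\xi]=A\xi\cdot\xi$.

A \emph{test function} is a smooth function on some $\R^n\times[0,\infty)$ which is bounded with all its derivatives and vanishes for large $t$. A \emph{test field} is an element of some $C_c^\infty(\R^n\times[0,\infty),\R^n)$. We use the same words for the analogous objects independent of time. If a Borel measure $\mu$ on $X\times[0,\infty)$ is finite on bounded time intervals, test functions are dense in $L^2(\mu)$ and test fields are dense in $L^2(\mu,H)$. The constraint $|\Phi|\le1$ can be kept in the approximation.

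We call $\Lip_L$ the set of $u\in W^{1,2}(X,\gamma)$ with $|\nabla u|\le L$, where $L>0$, and we put $\Lip=\bigcup_L\Lip_L$. This class contains all Borel $H$--Lipschitz functions \cite[Sect.~5.11]{Bog}. Each $u\in\Lip_L$ is the limit in $W^{1,2}(X,\gamma)$ of functions
\begin{equation}\label{fj}
f_j\in C_c^\infty(\R^{n_j})\cap\Lip_L,\qquad n_j\ge 2,
\end{equation}
which take values in $[0,1]$ if $u$ does. It suffices to take conditional expectations, to truncate between $\pm L(R-|x|)_+$ and to mollify.

For $a\in BV(X,\gamma)$ we put $J(a)=|D_\gamma a|(X)$, so that $P_\gamma(E)=J(\chi_E)$. We write $D_\gamma\chi_E=\sigma_E|D_\gamma\chi_E|$; thus $\sigma_E$ is the interior normal. Let $\PP$ be the family of sets of finite perimeter, and let $\K=\{a\in BV(X,\gamma):0\le a\le1\}$. The functional $J$ is weakly lower semicontinuous in $L^2(X,\gamma)$. For $a\in\K$ we have $T_\tau a\in\K\cap\Lip$, and $J(T_\tau a)\to J(a)$ as $\tau\to0$ (see \cite{AMMP}). Consequently
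\begin{equation}\label{submod}
J(a\vee b)+J(a\wedge b)\le J(a)+J(b),\qquad a,b\in\K .
\end{equation}

\begin{defn}\label{def}
Let $E\subset X\times(0,\infty)$ be a Borel set whose sections satisfy $\int_0^TP_\gamma(E(t))\,dt<\infty$ for all $T$. Put $\mu=|D_\gamma\chi_{E(t)}|\otimes dt$ and $\sigma=\sigma_{E(t)}$. We say that $E$ is a \emph{mean curvature flow} starting from $E_0\in\PP$ if there is $V\in L^2(\mu)$ such that
\begin{gather}
\int_{E_0}\phi(0)\,d\gamma+\iint_E\partial_t\phi\,d\gamma\,dt+\int V\phi\,d\mu=0,\label{vel}\\
\int\big(\divg\Phi-[\nabla\Phi\,\sigma,\sigma]-V[\Phi,\sigma]\big)\,d\mu=0\label{curv}
\end{gather}
for all test functions $\phi$ and test fields $\Phi$, and
\begin{equation}\label{brakke}
\int\phi(0)\,d|D_\gamma\chi_{E_0}|+\int\big(\partial_t\phi-V[\nabla\phi,\sigma]-V^2\phi\big)\,d\mu\ge0
\end{equation}
for all test functions $\phi\ge0$. Flows which agree for a.e.\ $t$ are identified.
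\end{defn}

Equation \eqref{vel} says that $V$ is the exterior normal velocity, \eqref{curv} is the weak form of \eqref{mcf}, and \eqref{brakke} is Brakke's inequality.

We now recall the level set equation in $\R^n$, in codimension $1\le k<n$:
\begin{equation}\label{lse}
\partial_sU=F(\nabla U,\nabla^2U),\qquad F(p,A)=\min\{\tr_PA:\ P\subset p^\perp,\ \dim P=n-k\}.
\end{equation}
Here $\tr_PA$ is the trace of the quadratic form $A$ on the subspace $P$. A continuous $U$ is a (viscosity) subsolution if, for each $(\alpha,p,A)$ in the closure of its parabolic superjet, there is a unit vector $e$ with $p\in\R e$ and $\alpha\le F(e,A)$. Supersolutions are defined symmetrically. Except in Theorem \ref{stab}, we always take $k=1$. The following facts are in \cite[Sect.~2]{AS}, \cite{CGG,ES1,GGIS}.

\begin{prop}\label{known}
For each Lipschitz datum $U_0$, \eqref{lse} has a unique uniformly continuous solution $U$. A subsolution and a supersolution with at most linear growth, one of them uniformly continuous, stay ordered if they are ordered at $s=0$.

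Let $k=1$. Composition with a continuous monotone function, and addition of dummy variables, transform solutions into solutions. If $U_0$ is convex, so is $U(\cdot,s)$. If $U_0\in C_c^\infty(\R^n)$, then $U$ vanishes outside a fixed ball, and it is the locally uniform limit of the bounded smooth solutions of
\[
\partial_sU^\eps=\Delta U^\eps-\frac{\nabla^2U^\eps[\nabla U^\eps]}{\eps^2+|\nabla U^\eps|^2},\qquad U^\eps(\cdot,0)=U_0 .
\]
These satisfy $\min U_0\le U^\eps\le\max U_0$ and $|\nabla U^\eps|\le\max|\nabla U_0|$.
\end{prop}

For fixed $\eps$ the last equation is uniformly parabolic, and $U^\eps$ decays exponentially in $x$ with all its derivatives. Set $s(t)=(1-e^{-2t})/2$. We call $w(x,t)=U^\eps(e^{-t}\Pi_nx,s(t))$ a \emph{regular flow} with parameter $\eps$, and we associate with it
\[
g=(\eps^2e^{-2t}+|\nabla w|^2)^{1/2},\qquad\sigma=\nabla w/g,\qquad V=\divg\sigma .
\]
Then $\partial_tw=Vg$, $\nabla g=\nabla^2w\,\sigma$ and $\partial_tg\le[\sigma,\nabla\partial_tw]$. Integrating by parts we obtain
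\begin{gather}
\int_X\big(\divg\Phi-[\nabla\Phi\,\sigma,\sigma]-V[\Phi,\sigma]\big)g\,d\gamma=0,\label{rcurv}\\
\frac d{dt}\int_X\phi g\,d\gamma\le\int_X\big(\partial_t\phi-V[\nabla\phi,\sigma]-V^2\phi\big)g\,d\gamma .\label{rbrakke}
\end{gather}
Here $\Phi$ is a test field, and $\phi\ge0$ is any function such that $\phi$, $\partial_t\phi$ and $\nabla\phi$ are in $L^2(\gamma\otimes dt)$ on bounded time intervals.

\section{A stability estimate independent of the dimension}

For $\delta>0$ we use the cut--off function $\rho(x)=(1-|x|^2/\delta^2)_+^4$, as in \cite{B}. On $\{|x|<\delta\}$ we put $\omega=-\log\rho$. Then $\nabla\omega=8x/(\delta^2-|x|^2)$ and
\begin{equation}\label{omega}
0\le\nabla^2\omega=\frac{8I}{\delta^2-|x|^2}+\frac{\nabla\omega\otimes\nabla\omega}4
\le\Big(\frac8{\delta^2}+\frac{|\nabla\omega|}\delta\Big)I+\frac{\nabla\omega\otimes\nabla\omega}4 .
\end{equation}

\begin{thm}\label{stab}
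Let $U,W$ solve \eqref{lse} with bounded $L$--Lipschitz data $U_0,W_0$. For all $s,\delta>0$,
\[
U(\cdot,s)-W(\cdot,s)\le3L\delta+e^{30k^2s/\delta^2}\,e^{s\Delta}(U_0-W_0)_+ .
\]
\end{thm}

\begin{proof}
Fix $\eta>0$, and set $\Lambda=30k^2/\delta^2$, $f(z)=(U_0-W_0)_+(z)+\eta(1+|z|^2)$ and $\theta=\Lambda s+\log e^{s\Delta}f$. Then
\begin{equation}\label{theta}
\partial_s\theta=\Lambda+\Delta\theta+|\nabla\theta|^2 .
\end{equation}
It is enough to prove that
\[
K:=\sup_{x,y,z,s}\big(U(x,s)-W(y,s)-3L\delta\big)\,\rho(x-y)\,\rho(x-z)\,e^{-\theta(z,s)}\le1,
\]
since we can then take $x=y=z$ and let $\eta\to0$.

Suppose that $K>1$. Since $e^\theta\ge\eta e^{\Lambda s}(1+|z|^2)$, the supremum is attained at some $(\bar x,\bar y,\bar z,\bar s)$. We have $\bar s>0$, because $U_0(x)-W_0(y)-3L\delta\le f(z)$ when $|x-y|,|x-z|<\delta$. Put $a=\nabla\omega(\bar x-\bar y)$ and $b=\nabla\omega(\bar x-\bar z)$. The function $z\mapsto\omega(\bar x-z)+\theta(z,\bar s)$ has a minimum at $\bar z$, so that at $(\bar z,\bar s)$
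\begin{equation}\label{minz}
\nabla\theta=b,\qquad\nabla^2\theta\ge-\nabla^2\omega(\bar x-\bar z).
\end{equation}
Moreover, $U(x,s)-W(y,s)-\Psi(x,y,s)$ has a local maximum at $(\bar x,\bar y,\bar s)$, where
\[
\Psi(x,y,s)=K\exp\big(\omega(x-y)+\omega(\bar x-\bar z)+\theta(x-\bar x+\bar z,s)\big).
\]
By \cite[Thm.~8.3]{CIL}, for each $\eps>0$ there are $(\alpha,\Psi(a+b),A)$ in the closed superjet of $U$ and $(\alpha',\Psi a,A')$ in the closed subjet of $W$ such that $\alpha-\alpha'=\Psi\,\partial_s\theta$ and
\begin{equation}\label{ishii}
A[\xi]-A'[\xi']\le\Psi\Big(\nabla^2\theta[\xi]+\nabla^2\omega(\bar x-\bar y)[\xi-\xi']+\big((a+b)\cdot\xi-a\cdot\xi'\big)^2+\eps\Big)
\end{equation}
for all unit vectors $\xi,\xi'$. There are also unit vectors $e,e'$, with $a+b\in\R e$ and $a\in\R e'$, such that $\alpha\le F(e,A)$ and $\alpha'\ge F(e',A')$.

Choose orthonormal vectors $\xi_1',\dots,\xi'_{n-k}\perp e'$ with $F(e',A')=\sum_iA'[\xi_i']$. After a rotation of their span, we may assume that $\xi'_i\perp e$ for $i\ge2$. Set $\xi_i=\xi_i'$ for $i\ge2$, and
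\[
\xi_1=\cos\beta\,\xi_1'+\sin\beta\,e',
\]
with $|\beta|\le\pi/2$ chosen so that $\xi_1\perp e$. The $\xi_i$ are orthonormal and orthogonal to $e$, hence $\alpha\le\sum_iA[\xi_i]$. The square in \eqref{ishii} vanishes for each pair $(\xi_i,\xi'_i)$. Summing over $i$ we get
\begin{equation}\label{sum}
\partial_s\theta\le\sum_i\nabla^2\theta[\xi_i]+\nabla^2\omega(\bar x-\bar y)[\xi_1-\xi_1']+n\eps .
\end{equation}
Now $|\xi_1-\xi_1'|^2\le2|\sin\beta|$ and $|a||\sin\beta|=|a\cdot\xi_1|=|b\cdot\xi_1|\le|b|$. By \eqref{omega},
\[
\nabla^2\omega(\bar x-\bar y)[\xi_1-\xi_1']\le\frac{16}{\delta^2}+\frac{2|b|}\delta+\frac{|b|^2}4 .
\]
Applying \eqref{minz} and \eqref{omega} in the $k$ directions orthogonal to the $\xi_i$, we also have
\[
\sum_i\nabla^2\theta[\xi_i]\le\Delta\theta+\frac{8k}{\delta^2}+\frac{k|b|}\delta+\frac{|b|^2}4 .
\]
We insert these bounds and \eqref{theta} in \eqref{sum}, and let $\eps\to0$. This gives
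\[
\Lambda\le\frac{8(k+2)}{\delta^2}+\frac{(k+2)|b|}\delta-\frac{|b|^2}2\le\frac{8(k+2)+(k+2)^2/2}{\delta^2}<\frac{30k^2}{\delta^2},
\]
a contradiction.
\end{proof}

For a bounded Lipschitz function $f$ on $\R^n$, $n\ge2$, we define
\begin{equation}\label{defS}
S_tf(x)=U(e^{-t}\Pi_nx,s(t)),
\end{equation}
where $U$ solves \eqref{lse} with $k=1$ and datum $f$.

\begin{prop}\label{semi}
The maps $S_t$ extend uniquely to $\Lip$ in such a way that \eqref{main} holds a.e.\ for all $L$ and all $u,v\in\Lip_L$. The extension is an order preserving semigroup. It maps $\Lip_L$ into $\Lip_{e^{-t}L}$ and commutes with monotone Lipschitz functions of one variable. If $u,v\in\Lip_L$, $1\le p<\infty$ and $0<\|u-v\|_p<L$, then
\begin{equation}\label{modulus}
\sup_{t\ge0}\|S_tu-S_tv\|_p\le18L\Big(\log\frac L{\|u-v\|_p}\Big)^{-1/2}.
\end{equation}
\end{prop}

\begin{proof}
We have $s(t)<1/2$ and $T_tf(x)=(e^{s(t)\Delta}f)(e^{-t}x)$. So Theorem \ref{stab} gives \eqref{main} for bounded cylindrical data. As $T_t$ is a contraction of $L^p$, \eqref{main} implies \eqref{modulus} by the choice $\delta^2=30/\log(L/\|u-v\|_p)$. Therefore, if $f_j\to u$ are as in \eqref{fj}, the functions $S_tf_j$ converge in $L^2$, uniformly in $t$, to a limit $S_tu$ which depends only on $u$. For bounded cylindrical data the remaining properties follow from Proposition \ref{known} and from the invariance of \eqref{lse} under translations and parabolic dilations. All of them pass to the limit.
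\end{proof}

By truncation, \eqref{defS} holds for unbounded Lipschitz $f$ as well. Furthermore, if $u_j$ is the regular flow starting from $f_j$ and its parameter $\eps_j\le1/j$ is small enough, then
\begin{equation}\label{uj}
\begin{gathered}
|\nabla u_j|\le L,\qquad u_j(0)\to u\ \text{ in }W^{1,2}(X,\gamma),\\
u_j(t)\to S_tu\ \text{ in }L^2(X,\gamma),\text{ locally uniformly in }t .
\end{gathered}
\end{equation}

\section{Every set of finite perimeter moves by mean curvature}

In this section we prove the following theorem.

\begin{thm}\label{exist}
There is a semigroup of order preserving maps $N_t:\PP\to\PP$, $t\ge0$, such that $E(t)=N_tE_0$ is a mean curvature flow starting from $E_0$, for every $E_0\in\PP$. Moreover, for all $0\le\tau\le t$,
\begin{gather}
\gamma(E(t)\triangle E(\tau))\le P_\gamma(E_0)\sqrt{t-\tau},\nonumber\\
P_\gamma(E(t))+\int_{X\times(\tau,t)}V^2\,d\mu\le P_\gamma(E(\tau)).\label{energy}
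\end{gather}
\end{thm}

We first introduce a class of limits of regular flows with small jumps. Then we show that it contains curves of sets, and we select a semigroup of such curves. The semigroup property finally yields the convergence of the perimeters.

\subsection{Limits of regular flows}

We measure a jump from $a\in\K$ to $b\in\K$ by
\[
d(a,b)=\|a-b\|_1+\sup_\phi\Big(\int\phi\,d|D_\gamma b|-\int\phi\,d|D_\gamma a|\Big),
\]
where $\phi$ ranges over the test functions on $X$ with $0\le\phi\le1$ and $|\nabla\phi|\le1$. The function $d$ is not symmetric, but it satisfies the triangle inequality.

\begin{lemma}\label{strict}
Let $a_j,b_j,a\in\K$. If $a_j\to a$ and $b_j\to a$ in $L^1$, and $J(b_j)\to J(a)$, then $d(a_j,b_j)\to0$.
\end{lemma}

\begin{proof}
Given $\eta>0$, take a test field $z$ with $|z|\le1$ and $-\int a\,\divg z\,d\gamma>J(a)-\eta$. For large $j$ the positive measure $|D_\gamma b_j|-[z,D_\gamma b_j]$ has mass less than $\eta$. Hence, for every admissible $\phi$,
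\begin{align*}
\int\phi\,d|D_\gamma b_j|-\int\phi\,d|D_\gamma a_j|&\le\eta+\int(a_j-b_j)\,\divg(\phi z)\,d\gamma\\
&\le\eta+(1+\|\divg z\|_\infty)\|a_j-b_j\|_1 .\qedhere
\end{align*}
\end{proof}

A \emph{chain} is a function $w:X\times[0,\infty)\to[0,1]$ with the following property: there are times $0=t_0<\dots<t_m<t_{m+1}=\infty$ such that, on each interval $[t_i,t_{i+1})$, $w$ is a regular flow started at time $t_i$, with some parameter $\eps_i$. Its \emph{error} with respect to $E\in\PP$ is
\[
\eta=\sum_{i=0}^m\big(\eps_i+d(w(t_i^-),w(t_i))\big),\qquad w(0^-):=\chi_E .
\]
The functions $g,\sigma,V$ are defined on each piece. Using \eqref{rbrakke} with $\phi=1$, and then $\partial_tw=Vg$ and the Cauchy--Schwarz inequality, we find
\begin{gather}
\int_Xg(t)\,d\gamma+\int_0^t\!\!\int_XV^2g\,d\gamma\,dt\le P_\gamma(E)+\eta,\label{ch1}\\
\|w(t)-w(\tau)\|_1\le(P_\gamma(E)+\eta)|t-\tau|^{1/2}+\eta .\label{ch2}
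\end{gather}
A curve $a:[0,\infty)\to L^1(X,\gamma)$ is \emph{reachable from $E$} if it is a locally uniform limit of chains whose errors tend to $0$. In this case
\begin{equation}\label{reach}
a(0)=\chi_E,\qquad J(a(t))\le P_\gamma(E),\qquad\|a(t)-a(\tau)\|_1\le P_\gamma(E)|t-\tau|^{1/2}.
\end{equation}
We identify sets with their characteristic functions, and we put
\[
I(a)=\int_0^\infty e^{-t}\int_Xa(t)\,d\gamma\,dt .
\]

\begin{lemma}\label{closed}
{\rm(i)} Let $a$ be reachable from $E$, with $a(\tau)=\chi_G$, and let $a'$ be reachable from $G$. Then the curve equal to $a(t)$ for $t\le\tau$ and to $a'(t-\tau)$ for $t\ge\tau$ is reachable from $E$.

{\rm(ii)} The infimum of a downward directed family of curves reachable from $E$ is reachable from $E$. It is the limit of a decreasing sequence in the family.
\end{lemma}

\begin{proof}
For (i), join at time $\tau$ chains $w_j\to a$ and $w_j'\to a'$. The new jump is at most $d(w_j(\tau^-),\chi_G)+d(\chi_G,w_j'(0))$, which tends to $0$ by Lemma \ref{strict}.

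For (ii), take a decreasing sequence $a_j$ in the family such that $I(a_j)$ tends to the infimum of $I$. By \eqref{reach} it converges locally uniformly to a curve $a$, which is reachable by a diagonal argument. For any $a'$ in the family, directedness gives $I(a_j\wedge a')\ge I(a)$. So $I(a\wedge a')=I(a)$, and by continuity $a(t)\le a'(t)$ for all $t$.
\end{proof}

\subsection{A maximal evolution}

For $a\in\K$ and $b\in\K\cap\Lip$ we define the cost of adding $b$ to $a$ as
\[
c(b|a)=\|(b-a)_+\|_1+c_0(b|a),
\]
where
\[
c_0(b|a)=\sup\{J(b)-J(f):\ f\in\K,\ a\wedge b\le f\le b\}.
\]
It is nonnegative, and nonincreasing in $a$. Let $q(r)=\min\{2r,1\}$.

\begin{lemma}\label{cost}
The following properties hold.
\begin{itemize}
\item[\rm(i)] $c(b\vee b'|a)\le c(b|a)+c(b'|a)$.
\item[\rm(ii)] If $a\in\Lip$, then $d(a,a\vee b)\le2c(b|a)$.
\item[\rm(iii)] If $a_j\to a$ in $L^1$, then $\limsup_jc(b|a_j)\le c(b|a)$.
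\item[\rm(iv)] $c(T_\tau a|a)\to0$ as $\tau\to0$.
\item[\rm(v)] $c(q(b)|q(a))\le2c(b|a)$.
\end{itemize}
\end{lemma}

\begin{proof}
The terms in $L^1$ norm are immediate, so we only discuss $c_0$. By \eqref{submod}, every $f\in\K$ with $f\ge a\wedge b$ satisfies
\begin{equation}\label{add}
J(f\vee b)-J(f)\le J(b)-J(f\wedge b)\le c_0(b|a).
\end{equation}
If $a\wedge(b\vee b')\le f\le b\vee b'$, we apply \eqref{add} to the pairs $(f,b)$ and $(f\vee b,b')$. Adding the two inequalities we get (i).

For (ii), let $\phi$ be as in the definition of $d$, and let $f=(1-\phi)(a\vee b)+\phi a$. Then $f\ge a$, $f\vee b=a\vee b$ and
\[
J(f)\le J(a\vee b)-\int\phi\big(|\nabla(a\vee b)|-|\nabla a|\big)d\gamma+\|(b-a)_+\|_1 .
\]
By \eqref{add} the integral is at most $c(b|a)$, and (ii) follows.

If $a_j\wedge b\le f_j\le b$, every weak limit point of $(f_j)$ in $L^2$ lies between $a\wedge b$ and $b$. So (iii) follows from the lower semicontinuity of $J$. The same holds for (iv), because $J(T_\tau a)\to J(a)$ and functions between $a\wedge T_\tau a$ and $T_\tau a$ converge to $a$.

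Finally, let $q(a\wedge b)\le f\le q(b)$. The function $f'=f/2+(b-1/2)_+$ lies between $a\wedge b$ and $b$. Since $J(b)=J(q(b))/2+J((b-1/2)_+)$, we have $J(q(b))-J(f)\le2(J(b)-J(f'))$. This proves (v).
\end{proof}

Let $\mathcal F$ be the set of all families $(M_t)_{t\ge0}$ of order preserving maps of $\PP$ into itself such that, for every $E\in\PP$, the curve $t\mapsto M_tE$ is reachable from $E$ and
\begin{equation}\label{super}
M_tM_\tau E\subset M_{t+\tau}E,\qquad t,\tau\ge0 .
\end{equation}

\begin{prop}\label{max}
The set $\mathcal F$ is not empty.
\end{prop}

\begin{proof}
We call \emph{scheme} a family $(b_t)_{t\ge0}$ in $\K\cap\Lip$ such that $b_t=0$ except for finitely many $t$. Its \emph{trajectory} $w$ starts from $w(0)=b_0$. It jumps to $w(t)=w(t^-)\vee b_t$ at the positive times where $b_t\ne0$, and it follows the semigroup $S$ in between. The cost of the scheme with respect to $E\in\PP$ is
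\[
c(b_0|\chi_E)+\sum_{t>0}c(b_t|w(t^-)).
\]
Given two schemes $(b_t)$ and $(b_t')$, the trajectory of $(b_t\vee b_t')$ lies above both trajectories, since $S$ preserves the order. By Lemma \ref{cost}(i) and the monotonicity of $c$, its cost is at most the sum of the two costs.

\smallskip\noindent\emph{Convergence.} Let $m$ be the limit, as $\eta\downarrow0$, of the supremum of $I(w)$ over the schemes of cost at most $\eta$. Take schemes $(b^j_t)$ whose costs tend to $0$ and whose trajectories satisfy $I(w_j)\to m$. By the previous remark $\limsup_{i,j\to\infty}I(w_i\vee w_j)\le m$, so that
\[
I(|w_i-w_j|)=2I(w_i\vee w_j)-I(w_i)-I(w_j)\to0 .
\]
Thus $w_j$ converges in $L^1(\gamma\otimes e^{-t}dt)$ to a function $a_E$. For the same reason,
\begin{equation}\label{maximal}
I((v_j-a_E)_+)\to0
\end{equation}
whenever $v_j$ are trajectories of schemes whose costs with respect to $E$ tend to $0$. In particular $a_E$ depends only on $E$.

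\smallskip\noindent\emph{The limit is reachable.} Replace $b^j_0$ by $b_0^j\vee\beta_j$, where $\beta_j=T_{\tau_j}\chi_E$. By Lemma \ref{strict} and Lemma \ref{cost}(iii),(iv), we can choose $\tau_j$ so small that $d(\chi_E,\beta_j)$, $c(b_0^j|\beta_j)$ and $c(\beta_j|\chi_E)$ tend to $0$. The new schemes still have vanishing costs, and their trajectories are larger. We keep the names $(b_t^j)$ and $w_j$ for them; again $I(w_j)\to m$. By Lemma \ref{cost}(ii) and the triangle inequality,
\[
d(\chi_E,w_j(0))+\sum_{t>0}d(w_j(t^-),w_j(t))\to0 .
\]
For fixed $j$, we approximate each of the finitely many pieces of $w_j$ by regular flows, as in \eqref{uj}. By Lemma \ref{strict} and the triangle inequality, this increases the jumps by as little as we wish. We obtain chains $\tilde w_j$ with vanishing errors and $\sup_{t\le j}\|\tilde w_j(t)-w_j(t)\|_1\to0$. By \eqref{ch2}, these chains converge locally uniformly to a continuous representative of $a_E$, and so do the $w_j$. Hence $a_E$ is reachable from $E$.

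\smallskip\noindent\emph{The limit is a set.} The scheme $(q(b^j_t))$ has trajectory $q(w_j)$. Its cost tends to $0$ by Lemma \ref{cost}(v), because $q(\chi_E)=\chi_E$. So \eqref{maximal} gives $q(a_E)\le a_E$. It follows that $a_E(t)$ is the characteristic function of a set $M_tE$, which belongs to $\PP$ by \eqref{reach}. Enlarging $E$ does not increase the cost of a scheme, so \eqref{maximal} also shows that $M_t$ preserves the order.

\smallskip\noindent\emph{Proof of \eqref{super}.} Let $\tau>0$ and $G=M_\tau E$. Let $(b_t')$ be a scheme with trajectory $v$ and cost $\eta$ with respect to $G$, and put $b'_t=0$ for $t<0$. The trajectory of $(b^j_t\vee b'_{t-\tau})$ lies above $w_j(t)$ for all $t$, and above $v(t-\tau)$ for $t\ge\tau$. Its cost with respect to $E$ exceeds that of $(b_t^j)$ by at most
\[
c(b_0'|w_j(\tau^-))+\sum_{t>0}c(b_t'|v(t^-)).
\]
Since $w_j(\tau^-)\to\chi_G$, Lemma \ref{cost}(iii) shows that the upper limit of this quantity is at most $\eta$. We now let $v\to a_G$ and $\eta\to0$. A diagonal argument and \eqref{maximal} give $a_G(t-\tau)\le a_E(t)$ for $t\ge\tau$, which is \eqref{super}.
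\end{proof}

\subsection{Construction of the flow}

\begin{prop}\label{zorn}
The set $\mathcal F$ contains a semigroup.
\end{prop}

\begin{proof}
Write $M\le M'$ if $M_tE\subset M_t'E$ for all $t$ and $E$. Let $(M^\alpha)$ be a totally ordered subset of $\mathcal F$. By Lemma \ref{closed}(ii), $M_tE=\inf_\alpha M_t^\alpha E$ defines a reachable curve of sets. The maps $M_t$ preserve the order, and $M_tM_\tau E\subset M^\alpha_tM^\alpha_\tau E\subset M^\alpha_{t+\tau}E$ for all $\alpha$. Hence $M\in\mathcal F$. By Zorn's lemma $\mathcal F$ has a minimal element $N$.

For a finite set $\pi=\{0=t_0<\dots<t_m\}$, with $t_{m+1}=\infty$, define
\[
N^\pi_t=N_{t-t_i}N_{t_i-t_{i-1}}\cdots N_{t_1},\qquad t_i\le t<t_{i+1}.
\]
The curves $t\mapsto N_t^\pi E$ are reachable from $E$ by Lemma \ref{closed}(i). By \eqref{super} and monotonicity, they decrease when $\pi$ is refined. So $N'_tE=\inf_\pi N_t^\pi E$ is again a reachable curve of sets, and $N'_t$ preserves the order. If $\tau\in\pi$, then $N^\pi_{t+\tau}=N_t^{\pi'}N^\pi_\tau$ with $\pi'=(\pi-\tau)\cap[0,\infty)$. Therefore $N_t'N_\tau'E\subset N^\pi_{t+\tau}E$, and it follows that $N'\in\mathcal F$.

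Since $N'\le N$, minimality gives $N'=N$. Taking $\pi=\{0,\tau\}$ we obtain $N_{t+\tau}E\subset N_tN_\tau E$, so that equality holds in \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $N$ be the semigroup just found, let $E(t)=N_tE_0$, and let $\mu,\sigma$ be as in Definition \ref{def}. For every $\tau$ the curve $E(\tau+\cdot)$ is reachable from $E(\tau)$. So \eqref{reach} gives the H\"older estimate, and shows that $P_\gamma(E(t))$ is nonincreasing.

Fix an integer $j$. We approximate the curve afresh from each time $i/j$, $0\le i\le j^2$, and join the pieces as in Lemma \ref{closed}(i). Applying \eqref{ch1} to each piece, we obtain a chain $w_j$, with error at most $1/j$, such that
\[
\|w_j(t)-\chi_{E(t)}\|_1\le\frac1j,\qquad\int_Xg_j(t)\,d\gamma\le P_\gamma\big(E(\lfloor jt\rfloor/j)\big)+\frac1j,\qquad t\le j .
\]
Put $\mu_j=g_j\,\gamma\otimes dt$. A monotone function is continuous a.e., hence
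\begin{equation}\label{mass}
\limsup_j\mu_j(X\times[0,T])\le\mu(X\times[0,T]),\qquad T>0 .
\end{equation}

Fix $T$ and $\eta>0$, and restrict all measures to $X\times[0,T]$. Take a test field $z$ with $|z|\le1$ and $\int(1-[z,\sigma])\,d\mu<\eta$. For every test function $\phi$,
\begin{equation}\label{flux}
\int\phi[z,\sigma_j]\,d\mu_j=-\iint w_j\,\divg(\phi z)\,d\gamma\,dt\to\int\phi[z,\sigma]\,d\mu .
\end{equation}
Together with \eqref{mass}, this gives $\int(1-[z,\sigma_j])\,d\mu_j<\eta$ for large $j$. Since $z,\sigma,\sigma_j$ have norm at most $1$, we deduce that
\begin{equation}\label{tilt}
\int|z-\sigma|^2d\mu\le2\eta,\qquad\int|z-\sigma_j|^2d\mu_j\le2\eta .
\end{equation}
Moreover, dropping the factors $[z,\sigma_j]$ and $[z,\sigma]$ changes the two sides of \eqref{flux} by at most $\eta\sup|\phi|$. As $\eta$ and $T$ are arbitrary,
\begin{equation}\label{weak1}
\int\phi\,d\mu_j\to\int\phi\,d\mu\qquad\text{for every test function }\phi .
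\end{equation}

Since $\partial_tw_j=V_jg_j$ between the jumps, and the errors tend to $0$,
\[
\int V_j\phi\,d\mu_j\to-\int_{E_0}\phi(0)\,d\gamma-\iint_E\partial_t\phi\,d\gamma\,dt .
\]
By \eqref{ch1} and \eqref{weak1}, the limit is bounded by $P_\gamma(E_0)^{1/2}\|\phi\|_{L^2(\mu)}$. So there is a unique $V\in L^2(\mu)$ satisfying \eqref{vel}, and
\begin{equation}\label{weak2}
\int V_j\phi\,d\mu_j\to\int V\phi\,d\mu\qquad\text{for every test function }\phi .
\end{equation}

By \eqref{rcurv} and \eqref{rbrakke}, the triple $(\mu_j,\sigma_j,V_j)$ satisfies \eqref{curv}, and it satisfies \eqref{brakke} up to an error $C_\phi/j$. By \eqref{tilt} and \eqref{ch1}, replacing $\sigma_j$ or $\sigma$ by $z$ changes these expressions by $O(\sqrt\eta)$. After this replacement all terms converge by \eqref{weak1} and \eqref{weak2}, except the one containing $V_j^2$. For this one we have, if $\phi\ge0$,
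\[
\liminf_j\int V_j^2\phi\,d\mu_j\ge\sup_\psi\int(2V\psi-\psi^2)\phi\,d\mu=\int V^2\phi\,d\mu,
\]
where $\psi$ ranges over the test functions. This proves \eqref{curv} and \eqref{brakke}.

Finally, in \eqref{brakke} take $\phi=\phi(t)$ equal to $1$ on $[0,t]$ and decreasing to $0$ on $[t,t+h]$. Letting $h\to0$ and using the lower semicontinuity of the perimeter, we get \eqref{energy} for $\tau=0$. The semigroup property gives it for every $\tau$.
\end{proof}

\section{Uniqueness for sublevel sets}

We now compare an arbitrary solution in the sense of Definition \ref{def} with the semigroup $S_t$. The next lemma turns finite dimensional level set flows into test functions for Brakke's inequality.

\begin{lemma}\label{barrier}
Let $W\ge0$ be a bounded uniformly continuous solution of \eqref{lse} with $k=1$, and let $B(x,s)=\max_yW(y,s)\rho(x-y)$. For every $e\in\R^n$ with $|e|\le1$,
\begin{equation}\label{bar}
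\partial_sB\le\Delta B-\nabla^2B[e]+18\delta^{-2}B
\end{equation}
in the sense of distributions.
\end{lemma}

\begin{proof}
Taking convex combinations, we may assume that $e=0$ or $|e|=1$. The inequality is linear with constant coefficients, so it suffices to prove it in the viscosity sense \cite{Ish}. Let a smooth function $\phi$ touch $B$ from above at $(\bar x,\bar s)$. If $B(\bar x,\bar s)=0$, then $\phi$ has a minimum there and the inequality is clear.

Otherwise, let $\bar y$ realize the maximum, and put $\theta=\log\phi$, $a=\nabla\omega(\bar x-\bar y)$ and $G=\nabla^2\omega(\bar x-\bar y)$. Near $(\bar x,\bar y,\bar s)$ we have
\[
\log W(y,s)\le\theta(x,s)+\omega(x-y),
\]
with equality at that point. Hence $\nabla\theta=-a$ and $\nabla^2\theta\ge-G$ at $(\bar x,\bar s)$.

Now choose $x=\bar x+O(y-\bar y)$, where $O=I-e\otimes e$. The right--hand side becomes a function of $(y,s)$ which touches $\log W$ from above. Its gradient is $-a$, and its Hessian is $O\nabla^2\theta\,O+G[e]\,e\otimes e$. Since $\log W$ solves \eqref{lse} where $W>0$, there is a unit vector $e'$ with $a\in\R e'$ such that
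\begin{align*}
\partial_s\theta&\le\Delta\theta-\nabla^2\theta[e]-\nabla^2\theta[Oe']+G[e]\big(|e|^2-(e\cdot e')^2\big)\\
&\le\Delta\theta-\nabla^2\theta[e]+2\|G\|\,|Oe'|^2,
\end{align*}
where $\|G\|$ is the operator norm. We have $|a||Oe'|=|Oa|$, so \eqref{omega} gives
\[
2\|G\|\,|Oe'|^2\le\frac{16}{\delta^2}+\frac{2|Oa|}\delta+\frac{|Oa|^2}2\le\frac{18}{\delta^2}+|Oa|^2 .
\]
It remains to note that $\Delta\theta-\nabla^2\theta[e]+|Oa|^2=(\Delta\phi-\nabla^2\phi[e])/\phi$.
\end{proof}

\begin{thm}\label{incl}
Let $u_0\in\Lip$ and $r\in\R$. If $E$ is a mean curvature flow starting from a set $E_0\subset\{u_0\le r\}$, then $E(t)\subset\{S_tu_0\le r\}$ for a.e.\ $t>0$.
\end{thm}

\begin{proof}
Let $u_0\in\Lip_L$ and $u(t)=S_tu_0$. Take $f_j\to u_0$ as in \eqref{fj} and regular flows $u_j$ as in \eqref{uj}. Let $U_j$ solve \eqref{lse} with datum $f_j$, and put $v_j(x,t)=U_j(e^{-t}\Pi_{n_j}x,s(t))$. Decreasing $\eps_j$, we may assume that
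\begin{equation}\label{close}
\int_{X\times[0,j]}|u_j-v_j|\,d\mu\le1/j .
\end{equation}
We have $g_j\le L+1$, and \eqref{rbrakke} gives $\iint V_j^2g_j\,d\gamma\,dt\le L+1$. Hence $\partial_tu_j$ and $\nabla u_j$ converge weakly in $L^2(\gamma\otimes dt)$, on bounded time intervals, to $\partial_tu$ and $\nabla u$.

Fix $\delta>0$ and a smooth nondecreasing function $\psi$, equal to $0$ on $(-\infty,r+2L\delta]$ and to $1$ on $[r+3L\delta,\infty)$. We denote by $\zeta(t)$ any smooth nonincreasing function with $\zeta(0)=1$ which vanishes for large $t$.

\smallskip\noindent\emph{Step 1.} We claim that for every $T$
\begin{equation}\label{nomass}
\int_{X\times[0,T]}\psi(u_j)\,d\mu\to0 .
\end{equation}
Let $B_j$ be given by Lemma \ref{barrier} with $W=\psi(U_j)$. It is constant outside a ball. Let $\tilde B$ be a mollification of $B_j$ in space and forward in time. It satisfies \eqref{bar} at every point, for all $|e|\le1$ at once. So the function
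\[
\phi(x,t)=e^{-18s(t)/\delta^2}\tilde B(e^{-t}\Pi_{n_j}x,s(t))
\]
satisfies $\partial_t\phi\le\divg\nabla\phi-\nabla^2\phi[h]$ for all $h\in H$ with $|h|\le1$. We use \eqref{brakke} with $\zeta\phi$, and \eqref{curv} with $\zeta\nabla\phi$, and obtain $\int|\zeta'|\phi\,d\mu\le\int\phi(0)\,d|D_\gamma\chi_{E_0}|$. Removing the mollification and recalling that $B_j\ge\psi(U_j)$, we get
\begin{equation}\label{gron}
\int|\zeta'|\psi(v_j)\,d\mu\le e^{9/\delta^2}\int B_j(\cdot,0)\,d|D_\gamma\chi_{E_0}| .
\end{equation}
The function $B_j(\cdot,0)$ takes values in $[0,1]$, is $8/\delta$--Lipschitz, and vanishes where $f_j\le r+L\delta$. Therefore, for any test field $z$ with $|z|\le1$, the last integral is at most
\begin{multline*}
\int(1-[z,\sigma_{E_0}])\,d|D_\gamma\chi_{E_0}|-\int_{E_0}\divg(B_j(\cdot,0)z)\,d\gamma\\
\le\int(1-[z,\sigma_{E_0}])\,d|D_\gamma\chi_{E_0}|+C_{z,\delta}\,\gamma\big(E_0\cap\{f_j>r+L\delta\}\big).
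\end{multline*}
The last term tends to $0$ because $u_0\le r$ on $E_0$. The first one is arbitrarily small for a suitable $z$. So \eqref{nomass} follows from \eqref{gron} and \eqref{close}.

\smallskip\noindent\emph{Step 2.} Let $a=\chi_E\,\psi(u)$. For a test field $\Phi$ and a test function $\phi$, integration by parts and \eqref{vel} give
\begin{align*}
\iint_E\divg(\psi(u_j)\Phi)\,d\gamma\,dt&=-\int\psi(u_j)[\Phi,\sigma]\,d\mu,\\
\iint_E\partial_t(\psi(u_j)\phi)\,d\gamma\,dt&=-\int_{E_0}\psi(f_j)\phi(0)\,d\gamma-\int V\psi(u_j)\phi\,d\mu .
\end{align*}
The right--hand sides tend to $0$, by \eqref{nomass} and because $\psi(u_0)=0$ on $E_0$. Hence $a$ has weak derivatives in $L^2$, and
\begin{equation}\label{sob}
\nabla a=\chi_E\psi'(u)\nabla u,\qquad\partial_ta=\chi_E\psi'(u)\partial_tu,\qquad a(0)=0 .
\end{equation}
In particular $a(t)\in W^{1,2}(X,\gamma)$ for a.e.\ $t$ (see \cite[Sect.~5.4]{Bog}).

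\smallskip\noindent\emph{Step 3.} Let $\theta\ge0$ be smooth, with compact support in $(r+3L\delta,\infty)$. We apply \eqref{rbrakke} to $u_j$ with $\phi=\zeta a\theta(u_j)$, which vanishes at $t=0$. With all integrals taken with respect to $\gamma\otimes dt$,
\begin{align*}
\iint|\zeta'|a\theta(u_j)g_j\le{}&\iint\zeta\theta(u_j)\big(g_j\partial_ta-\partial_tu_j[\nabla a,\sigma_j]\big)\\
&+\iint\zeta a\theta'(u_j)\,\partial_tu_j\,\big(g_j-[\nabla u_j,\sigma_j]\big).
\end{align*}
Since $\theta\psi'=0$, \eqref{sob} shows that $\zeta\theta(u_j)\partial_ta$ and $\zeta\theta(u_j)\nabla a$ tend to $0$ in $L^2$. Moreover $0\le g_j-[\nabla u_j,\sigma_j]\le\eps_j$. So the right--hand side tends to $0$. By the Cauchy--Schwarz inequality, $a\theta(u_j)\partial_tu_j=a\theta(u_j)V_jg_j$ tends to $0$ in $L^1$ on bounded time intervals. Its weak limit $a\theta(u)\partial_tu$ must then vanish.

As $\theta$ and $\delta$ are arbitrary, $\partial_tu=0$ a.e.\ on $E\cap\{u>r\}$. Going back to \eqref{sob}, we find $\partial_ta=0$ and hence $a=0$, for every $\delta$. This is the statement.
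\end{proof}

\begin{cor}\label{unique}
Let $u_0\in\Lip$, and let $r\in\R$ satisfy
\begin{equation}\label{thin}
\gamma(\{S_tu_0=r\})=0\qquad\text{for a.e.\ }t>0 .
\end{equation}
If $\{u_0<r\}$ has finite perimeter, then $t\mapsto\{S_tu_0<r\}$ is a mean curvature flow starting from $\{u_0<r\}$, and it is the only one. Condition \eqref{thin} holds for all but countably many $r$, and the perimeter is finite for a.e.\ $r$.
\end{cor}

\begin{proof}
A flow $E$ exists by Theorem \ref{exist}. The complement of a flow is a flow, with $\sigma$ and $V$ replaced by $-\sigma$ and $-V$, and $S_t(-u_0)=-S_tu_0$. So Theorem \ref{incl} gives, for any flow starting from $\{u_0<r\}$,
\[
\{S_tu_0<r\}\subset E(t)\subset\{S_tu_0\le r\}\qquad\text{for a.e.\ }t .
\]
The sets $\{(x,t):S_tu_0(x)=r\}$ are disjoint, so at most countably many of them have positive measure. The last claim follows from the coarea formula \cite[Prop.~1]{CLMN}.
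\end{proof}

\subsection{Open convex sets}

\begin{prop}\label{convex}
Every open convex set $C\subset X$ is the initial datum of exactly one mean curvature flow. This flow consists of open convex sets, possibly empty.
\end{prop}

\begin{proof}
We use \cite[Prop.~9]{CLMN}: an open convex set has finite perimeter, and its boundary is $\gamma$--negligible. We may assume $C\ne\emptyset$, and we choose $x_0\in C\cap\bigcup_nH_n$. Let $p$ be the Minkowski functional of $C-x_0$. It is $K$--Lipschitz for $\|\cdot\|_X$, for some $K$. So $u_0=p(\cdot-x_0)$ belongs to $\Lip$, and $C=\{u_0<1\}$. We shall check \eqref{thin} for $r=1$.

Let $U_n\ge0$ solve \eqref{lse} in $H_n$ with datum $p$. By Proposition \ref{known}, $U_n(\cdot,s)$ is convex. By comparison with its translates it is $K$--Lipschitz for $\|\cdot\|_X$, and by uniqueness
\begin{equation}\label{scale}
U_n(\lambda x,\lambda^2s)=\lambda U_n(x,s),\qquad\lambda>0 .
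\end{equation}
Fix $t>0$ and $s=s(t)$. Since $\Pi_nx\to x$ in $L^2(\gamma,X)$, Proposition \ref{semi} shows that $U_n(e^{-t}\Pi_nx-x_0,s)\to S_tu_0(x)$ in $L^2$. Hence, for $h\in\bigcup_nH_n$, every limit point $\ell\in[0,\infty]$ of $U_n(h,s)$ satisfies
\[
|\ell-S_tu_0(x)|\le K\|h+x_0-e^{-t}x\|_X\qquad\text{for a.e.\ }x .
\]
Every ball has positive measure, so $U_n(h,s)$ has a finite limit. The limit extends to a convex $K$--Lipschitz function $U(\cdot,s)$ on $X$, and
\[
S_tu_0(x)=U(e^{-t}x-x_0,s(t))\qquad\text{for a.e.\ }x .
\]
By \eqref{scale} there is $c\ge0$ such that $\inf_XU(\cdot,s)=c\sqrt s$ for $0<s<1/2$. Consider this continuous representative of $S_tu_0$. If $c\sqrt{s(t)}>1$, the set $\{S_tu_0=1\}$ is empty. If $c\sqrt{s(t)}<1$, it is the boundary of the open convex set $\{S_tu_0<1\}$, so it is negligible. Thus \eqref{thin} holds, with at most one exceptional time, and Corollary \ref{unique} applies.
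\end{proof}

\section{The logarithmic modulus is optimal}

The modulus in \eqref{modulus} is attained, up to a constant, by functions of two variables. The example is a family of grim reapers, of the kind used by Ilmanen in \cite{I92}.

\begin{prop}\label{sharp}
For every $t>0$ there are $c>0$ and pairs $u,v\in\Lip_1$, with $\|u-v\|_1$ positive and arbitrarily small, such that
\[
\|S_tu-S_tv\|_1\ge c\Big(\log\frac1{\|u-v\|_1}\Big)^{-1/2}.
\]
\end{prop}

\begin{proof}
Let $\bar s=s(t)$. For large $R$ we define on $\R^2$
\[
u(x)=R^{-1}\big(\cos Rx_2-\tfrac12\big)_+,\qquad v(x)=\min\{u(x),(R\bar s/2-x_1)_+\}.
\]
These functions agree for $x_1\le R\bar s/2-1/R$. Hence $0<\|u-v\|_1\le e^{-R^2\bar s^2/9}$ for large $R$.

The function $u$ depends on one variable, so it is a stationary solution of \eqref{lse}. Let $W$ be the solution with datum $v$. A direct computation shows that
\[
Z(x,s)=e^{-R(x_1+Rs-R\bar s/2)}\cos Rx_2
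\]
is a classical solution of \eqref{lse} whose gradient never vanishes. We have $Z(\cdot,0)>1/2$ on $\{v>0\}$, so by comparison
\[
0\le W\le R^{-1}\min\{1,(4Z-1)_+\}.
\]
For large $R$ it follows that $W(x,\bar s)=0$ when $x_1\ge0$. Therefore
\[
\|S_tu-S_tv\|_1\ge\frac1{2R}\int_X\big(\cos(Re^{-t}x_2)-\tfrac12\big)_+\,d\gamma .
\]
As $R\to\infty$ the integral tends to the mean value of $(\cos-\frac12)_+$, which is positive. Since $R\bar s/3\le(\log(1/\|u-v\|_1))^{1/2}$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMMP} L. Ambrosio, S. Maniglia, M. Miranda Jr., D. Pallara, \emph{BV functions in abstract Wiener spaces}, J. Funct. Anal. 258 (2010), 785--813.

\bibitem{AMP} L. Ambrosio, M. Miranda Jr., D. Pallara, \emph{Sets with finite perimeter in Wiener spaces, perimeter measure and boundary rectifiability}, Discrete Contin. Dyn. Syst. 28 (2010), 591--606.

\bibitem{AS} L. Ambrosio, H. M. Soner, \emph{Level set approach to mean curvature flow in arbitrary codimension}, J. Differential Geom. 43 (1996), 693--737.

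\bibitem{ADMS} C. A. Antonini, A. De Rosa, M. Morini, S. Stuvard, \emph{Elliptic regularization for anisotropic mean curvature flow}, arXiv:2611.27789.

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures}, Amer. Math. Soc., 1998.

\bibitem{B} K. A. Brakke, \emph{The Motion of a Surface by its Mean Curvature}, Princeton Univ. Press, 1978.

\bibitem{CLMN} V. Caselles, A. Lunardi, M. Miranda Jr., M. Novaga, \emph{Perimeter of sublevel sets in infinite dimensional spaces}, Adv. Calc. Var. 5 (2012), 59--76; arXiv:1102.3860.

\bibitem{CGG} Y.-G. Chen, Y. Giga, S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

\bibitem{CCMS} O. Chodosh, K. Choi, C. Mantoulidis, F. Schulze, \emph{Mean curvature flow with generic initial data}, Invent. Math. 237 (2024), 121--220.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

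\bibitem{DS} D. De Gennaro, S. Stuvard, \emph{The Brakke--BV structure of flat flows}, arXiv:2610.15511.

\bibitem{ES1} L. C. Evans, J. Spruck, \emph{Motion of level sets by mean curvature I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem{ES4} L. C. Evans, J. Spruck, \emph{Motion of level sets by mean curvature IV}, J. Geom. Anal. 5 (1995), 77--114.

\bibitem{F} M. Fukushima, \emph{BV functions and distorted Ornstein Uhlenbeck processes over the abstract Wiener space}, J. Funct. Anal. 174 (2000), 227--249.

\bibitem{FH} M. Fukushima, M. Hino, \emph{On the space of BV functions and a related stochastic calculus in infinite dimensions}, J. Funct. Anal. 183 (2001), 245--268.

\bibitem{GGIS} Y. Giga, S. Goto, H. Ishii, M.-H. Sato, \emph{Comparison principle and convexity preserving properties for singular degenerate parabolic equations on unbounded domains}, Indiana Univ. Math. J. 40 (1991), 443--470.

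\bibitem{GN} M. Goldman, M. Novaga, \emph{Approximation and relaxation of perimeter in the Wiener space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 525--544.

\bibitem{Hino} M. Hino, \emph{Sets of finite perimeter and the Hausdorff--Gauss measure on the Wiener space}, J. Funct. Anal. 258 (2010), 1656--1681.

\bibitem{I92} T. Ilmanen, \emph{Generalized flow of sets by mean curvature on a manifold}, Indiana Univ. Math. J. 41 (1992), 671--705.

\bibitem{I94} T. Ilmanen, \emph{Elliptic regularization and partial regularity for motion by mean curvature}, Mem. Amer. Math. Soc. 108 (1994), no. 520.

\bibitem{Ish} H. Ishii, \emph{On the equivalence of two notions of weak solutions, viscosity solutions and distribution solutions}, Funkcial. Ekvac. 38 (1995), 101--120.

\bibitem{K} N. V. Krylov, \emph{On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes}, Math. USSR Izv. 7 (1973), 691--709.

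\bibitem{LU} T. Laux, A. Ullrich, \emph{Equivalence of weak solution concepts for mean curvature flow}, arXiv:2510.16478.

\bibitem{LS} S. Luckhaus, T. Sturzenhecker, \emph{Implicit time discretization for the mean curvature flow equation}, Calc. Var. Partial Differential Equations 3 (1995), 253--271.

\bibitem{ST} S. Stuvard, Y. Tonegawa, \emph{On the existence of canonical multi-phase Brakke flows}, Adv. Calc. Var. 17 (2024), 33--78.

\bibitem{UL} A. Ullrich, T. Laux, \emph{Generic level sets in mean curvature flow are BV solutions}, J. Geom. Anal. 34 (2024); arXiv:2301.01097.

\end{thebibliography}

\end{document}
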